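\documentclass[12pt]{amsart}
\usepackage[scale=.80]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ddr}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Xr}{X^{\mathrm{r}}}
\newcommand{\Xm}{X^{\mathrm{min}}}
\newcommand{\Nm}{N^{\mathrm{min}}}

\title[Boundaries of $\Lambda$-Wright-Fisher processes with selection]{A short proof of the boundary classification of $\Lambda$-Wright-Fisher processes with frequency-dependent selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\Lambda$-Wright-Fisher process, selection, fragmentation-coalescence, moment duality, explosion, regular boundary}
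\subjclass[2020]{60J90, 60J80, 60H10, 92D25}

\begin{document}

\begin{abstract}
Foucart and Zhou extended the $\Lambda$-Wright-Fisher process with frequency-dependent selection beyond its hitting time of $1$, and matched the nature of this boundary with that of $\infty$ for the number of blocks of a simple fragmentation-coalescence process. We give a short, self-contained proof of their theorem. The extension is obtained by truncating the power series of the drift, which amounts to killing the dual chain at its first large jump. Their explicit classification in the regularly varying case then follows from the action of the generator on power functions. We also show that a regular boundary is always reflecting and regular for itself.
\end{abstract}

\maketitle

\section{Introduction}

A $\Lambda$-Wright-Fisher process with selection describes the frequency of a deleterious allele in a population where one individual may replace a positive fraction of the others. Fix finite measures $\Lambda$ on $(0,1)$ and $\mu$ on $\N=\{1,2,\ldots\}$, and set
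\[
\nu(\ddr z):=z^{-2}\Lambda(\ddr z),\qquad b(x):=\sum_{k\geq 1}\mu(k)\,(x^{k+1}-x).
\]
The frequency solves
\begin{equation}\label{sde}
X_t=x+\int_0^t\!\int_0^1\!\int_0^1 z\big(\ind_{\{v\leq X_{s-}\}}-X_{s-}\big)\bar{\mathcal M}(\ddr s,\ddr v,\ddr z)+\int_0^t b(X_s)\,\ddr s,
\end{equation}
where $\bar{\mathcal M}$ is a compensated Poisson measure with intensity $\ddr s\,\ddr v\,\nu(\ddr z)$. If $\mu$ has infinite mean, then $b$ is not Lipschitz at $1$, and a solution may be able to leave this point.

In the neutral case $\mu=0$, the moments of $X$ are given by the number of blocks of a $\Lambda$-coalescent, see Bertoin and Le Gall \cite{BLG}. Selection adds branching to this dual, see Gonz\'alez Casanova and Span\`o \cite{GS} and Gonz\'alez Casanova, Pardo and P\'erez \cite{GPP}. Foucart and Zhou \cite{FZ} treated an arbitrary $\mu$.\footnote{Statement numbers refer to the arXiv version of \cite{FZ} of December 2020. The drift is written there as $\mu(\N)(f(x)-x)$. For the generators to be dual, $f$ has to be read as the generating function of the number $k+1$ of fragments, as we do here. This shift does not change the class of drifts.} Their dual is the number of blocks $N$ of a simple exchangeable fragmentation-coalescence (EFC) process, which may explode and may come down from infinity. Their main theorem \cite[Theorem 3.11]{FZ}, Theorem \ref{main} below, provides a Feller extension $\Xr$ of the process stopped at $1$. This extension is dual to $N$ stopped at $\infty$, and the boundaries correspond as in Table \ref{table}. Such exchanges of entrance and exit go back to Cox and R\"osler \cite{CR}.

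We call a boundary \emph{accessible} if it is hit with positive probability from the states $x\in(0,1)$, respectively $n\in\N$; this will not depend on the state. We call it \emph{absorbing} if the process started there stays there forever. A process stopped at a regular boundary is said to have this boundary \emph{regular absorbing}.

\begin{table}[htpb]
\begin{tabular}{|c|c|}
\hline
Boundary $1$ of $\Xr$ & Boundary $\infty$ of $N$\\
\hline
entrance (inaccessible, non-absorbing) & exit\\
regular (accessible, non-absorbing) & regular\\
exit (accessible, absorbing) & entrance\\
natural (inaccessible, absorbing) & natural\\
\hline
\end{tabular}
\vspace{2mm}
\caption{The correspondence of Foucart and Zhou.}\label{table}
\end{table}

In \cite{FZ}, $\Xr$ is built by adding a mutation term $-\lambda x$ to $b$ and letting $\lambda\to0$. The approximating drifts are still singular. Each of them therefore needs a second approximation, together with a theorem of Foucart \cite{F} on EFC processes that stay infinite. The limit in $\lambda$ then requires a coupling of partition-valued processes, the convergence of their explosion times, and a martingale problem. The recent work of Foucart and Rebotier \cite{FR} on branching processes with interaction follows a similar plan.

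We approximate $b$ by the \emph{partial sums of its power series}. These are polynomials, they increase to $b$, and the discarded tail acts as a vanishing mutation rate. The dual of a partial sum is $N$ itself, killed at its first large jump. Since $N$ makes finitely many jumps up to any time before explosion, the duality and the Feller property follow at once.

For regularly varying $\Lambda$ and $b$, the type of the boundary is determined in \cite[Theorem 4.7]{FZ} by importing, through Tauberian theorems, the phase transitions of $N$ established in \cite{F,FZexpl}. We obtain both thresholds from one computation on $\Xr$. Finally, a zero-one argument shows that neither boundary is ever sticky. This removes the need to check reflection in examples, and answers the question that closes the arXiv version of \cite{FZ}.

Several ideas are borrowed. From \cite{FZ} we keep the capped drifts of Section \ref{sec:dual1}, the use of vanishing mutation, the Weierstrass argument for the Feller property, and the way Table \ref{table} is read from two dualities. Lemma \ref{marks} is a variant of a coupling in \cite{F}. Building solutions by monotone approximation of the drift is classical. Power test functions are standard too, see e.g.\ Li, Yang and Zhou \cite{LYZ}, and the two thresholds of Section \ref{sec:explicit} have counterparts for the self-similar equation of Berestycki, D\"oring, Mytnik and Zambotti \cite{BDMZ}. No result of \cite{F,FZexpl,FZ} is used. Besides textbook facts, we rely on the well-posedness of \eqref{sde} for Lipschitz drifts, on the existence of EFC processes and, in Theorem \ref{fixation} only, on Schweinsberg's criterion.

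Section \ref{sec:background} presents the two processes. Section \ref{sec:general} proves the dualities and their consequences. Section \ref{sec:explicit} treats the regularly varying case.

\medskip
\textbf{Notation.} We set $\bar\N:=\N\cup\{\infty\}$, $[m]:=\{1,\ldots,m\}$, $\bar\mu(m):=\sum_{k\geq m}\mu(k)$, $g_n(x):=x^n$ and $x^\infty:=\ind_{\{x=1\}}$. A solution started from $x$ is written $X(x)$ when needed. The letter $C$ denotes finite constants that may change from line to line.

\section{Background on the two processes}\label{sec:background}

\subsection{$\Lambda$-Wright-Fisher processes with a drift}
Solutions are c\`adl\`ag, adapted and $[0,1]$-valued, and all are driven by the same Poisson measure, with filtration $(\mathcal F_t)$. The following is known, see Li and Pu \cite[Theorem 5.1]{LP} and Dawson and Li \cite[Theorems 2.1 and 2.2, Section 4]{DL}.

\begin{proposition}\label{lipschitz}
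Let $a$ be Lipschitz on $[0,1]$ with $a(0)=0\geq a(1)$. Equation \eqref{sde} with drift $a$ in place of $b$ has a pathwise unique strong solution, which is Markov. If $a\leq a'$ are two such drifts and $x\leq x'$, the solutions satisfy $X_t(x)\leq X'_t(x')$ for all $t$, almost surely.
\end{proposition}

By It\^o's formula, a solution with drift $a$ has generator $\A g+ag'$, where
\[
\A g(x):=\int_0^1\big[x\,g(x+z(1-x))+(1-x)\,g(x-zx)-g(x)\big]\nu(\ddr z).
\]
The operator $\A$ is invariant under the change of variable $x\mapsto 1-x$.

Let $X$ solve \eqref{sde} from $x<1$, and set
\[
\tau_1:=\inf\{t\geq0:X_t=1\},\qquad T_j:=\inf\{t\geq 0:X_t\geq 1-1/j\}.
\]
A jump sends $x$ to $(1-z)x+z\ind_{\{v\leq x\}}$ with $z<1$, so $X_t=1$ if and only if $X_{t-}=1$. Hence $\{t:X_t=1\}$ is closed, and
\begin{equation}\label{announce}
T_j\uparrow\tau_1,\qquad X_{T_j}<1\ \text{ on }\{T_j<\infty\}.
\end{equation}
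Until $T_j$, the process $X$ agrees with the solution for the Lipschitz drift $b(\cdot\wedge(1-1/j))$. All solutions of \eqref{sde} therefore coincide until $\tau_1$. They are absorbed at $0$, being nonnegative supermartingales. The \emph{minimal process} $\Xm$ is any solution stopped at $\tau_1$, with $\Xm(1)\equiv1$. Thus \emph{every solution of \eqref{sde} extends the minimal process}. Solutions will be constructed in Section \ref{sec:general}.

\subsection{Simple EFC processes and their number of blocks}\label{sec:efc}
A simple EFC process $\Pi$, as constructed by Berestycki \cite{Ber}, is a Feller process on the partitions of $\N$. Blocks are indexed in the order of their least elements, and are subject to two kinds of Poisson events.
\begin{itemize}
\item At rate $\nu(\ddr z)$, each index is selected independently with probability $z$, and the selected blocks merge.
\item For each index, at rate $\mu(k)$, the block with this index is cut along an independent exchangeable partition of $\N$ with $k+1$ blocks.
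\end{itemize}
Each restriction $\Pi_{|[m]}$ is a finite Markov chain. Under $\PP_n$, $n\in\bar\N$, the partition $\Pi(0)$ has $n$ blocks, all infinite. (Nothing below changes if they cover only part of $\N$, as for the process $N^{(n)}$ of \cite{FZ}.) We set $N_t:=\#\Pi(t)$.

By the paintbox representation, a cut divides an infinite block into exactly $k+1$ infinite pieces. The block of a given integer is cut at the finite rate $\mu(\N)$, and otherwise only grows. So all blocks stay infinite. For each finite $n$, the events that can change a partition with $n$ blocks form a discrete set of times. Consequently, almost surely,
\begin{equation}\label{rightopen}
\text{whenever $N_t<\infty$, $N$ is constant on some interval $[t,t+\varepsilon)$.}
\end{equation}
Moreover, from a finite state and until the time $\zeta$ at which its jumps accumulate, $N$ is the Markov chain with transitions
\begin{equation}\label{rates}
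n\to n-k+1\ \text{ at rate }\binom nk\lambda_{n,k}\quad(2\leq k\leq n),\qquad n\to n+k\ \text{ at rate }n\mu(k),
\end{equation}
where $\lambda_{n,k}:=\int_0^1z^k(1-z)^{n-k}\nu(\ddr z)$. Let $\Nm_t:=N_t$ for $t<\zeta$ and $\Nm_t:=\infty$ for $t\geq\zeta$.

\begin{remark}
One has $N_\zeta=\infty$ on $\{\zeta<\infty\}$, so that $\Nm$ is $N$ stopped on hitting $\infty$. Indeed, when $N$ first exceeds $i\geq j$, pick $j$ integers in distinct blocks. Two of them meet within time $\varepsilon$ with probability at most $j^2\lambda_{2,2}\varepsilon$. On $\{\zeta<\infty\}$ these passage times increase to $\zeta$ as $i\to\infty$. Hence $\PP_n(\zeta<\infty,N_\zeta<j)\leq j^2\lambda_{2,2}\varepsilon$ for every $\varepsilon>0$.
\end{remark}

\section{General study of the boundaries $1$ and $\infty$}\label{sec:general}

\subsection{First moment duality}\label{sec:dual1}
We begin with the duality between the stopped process $\Xm$ and the unstopped process $N$.

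\begin{theorem}[{\cite[Theorem 3.1]{FZ}}]\label{dual1}
For all $x\in[0,1]$, $n\in\bar\N$ and $t\geq0$,
\begin{equation}\label{eq:dual1}
\E[\Xm_t(x)^n]=\E_n[x^{N_t}].
\end{equation}
In particular,
\begin{equation}\label{hitX}
\PP(\tau_1(x)\leq t)=\E_\infty[x^{N_t}].
\end{equation}
\end{theorem}

The proof uses three lemmas. The first is the usual duality for polynomial drifts, and the second passes to the limit in \eqref{sde}; both serve again in Section \ref{sec:dual2}. The third approximates $N$.

\begin{lemma}\label{polynomial}
Let $\eta$ be a finite measure on $\N$ with finite support, and let $\gamma\geq0$. Let $X$ be the solution with drift $a(x)=\sum_k\eta(k)(x^{k+1}-x)-\gamma x$. Let $Z$ be the chain \eqref{rates} with $\eta$ in place of $\mu$, killed at rate $n\gamma$ in state $n$. Then, for $x\in[0,1]$ and $n\in\N$,
\[
\E[X_t(x)^n]=\E_n[x^{Z_t};\,Z\text{ is alive at time }t].
\]
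\end{lemma}

\begin{proof}
Expanding $(z+(1-z)x)^n$ in $\A g_n$ gives
\[
(\A g_n+ag_n')(x)=\sum_{k=2}^n\binom nk\lambda_{n,k}(x^{n-k+1}-x^n)+n\sum_k\eta(k)(x^{n+k}-x^n)-n\gamma x^n.
\]
So $w(t,n):=\E[X_t(x)^n]$ solves the backward equation of $Z$. The process $w(t-s,Z_s)$, $s\leq t$, set to $0$ after killing, is thus a $[0,1]$-valued martingale when stopped at the exit of $Z$ from $[j]$. The chain $Z$ does not explode, since its upward jumps are bounded and occur at a linear rate. Let $j\to\infty$ and compare the expectations at $s=0$ and $s=t$.
\end{proof}

\begin{lemma}\label{limit}
Let $(a_m)$ be a monotone sequence of drifts as in Proposition \ref{lipschitz}, converging uniformly to $b$. The corresponding solutions $X^m(x)$ converge monotonically to a solution of \eqref{sde}.
\end{lemma}

\begin{proof}
The monotone limit $X$ exists by comparison, and $a_m(X^m_s)\to b(X_s)$ boundedly. By Doob's inequality, the stochastic integrals $M^m$ in the equations for $X^m$ satisfy
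\[
\E\Big[\sup_{s\leq t}|M^m_s-M^l_s|^2\Big]\leq4\Lambda((0,1))\int_0^t\E|X^m_s-X^l_s|\,\ddr s\underset{m,l\to\infty}{\longrightarrow}0.
\]
So $X^m\to X$ locally uniformly, and $X$ is c\`adl\`ag. The same bound with $X$ in place of $X^l$ identifies the limit of $M^m$, and \eqref{sde} follows.
\end{proof}

\begin{lemma}\label{marks}
Let $m\geq2$, and let $\mu_m$ be the image of $\mu$ under $k\mapsto k\wedge(m-1)$. Under $\PP_n$, $n\in\bar\N$, there is a chain $N^m$ started from $n\wedge m$, with the rates \eqref{rates} for $\mu_m$, such that
\[
\#\big(\Pi(t)_{|[m]}\big)\leq N^m_t\leq N_t\quad\text{for all }t\geq 0.
\]
In particular, $N^m_t\to N_t$ as $m\to\infty$.
\end{lemma}

\begin{proof}
Mark the first $n\wedge m$ blocks of $\Pi(0)$, by putting a mark on their least elements. When marked blocks merge, keep only the smallest of their marks. When a marked block is cut into $k+1$ pieces, erase its mark and mark the first $(k+1)\wedge m$ pieces. Let $N^m_t\leq N_t$ be the number of marked blocks. The rates of the Poisson events do not depend on which indices carry the marks, so $N^m$ is the stated chain, and it does not explode.

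In any partition of a set containing an integer $i\leq m$, the block of $i$ is among the first $m$. The block of $i$ in $\Pi$ is therefore marked at time $0$, and remains marked after each cut or merger. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dual1}]
The polynomials
\[
b^+_m(x):=\sum_{k\geq1}\mu(k)\big(x^{(k+1)\wedge m}-x\big)
\]
decrease to $b$, with $|b_m^+-b|\leq\bar\mu(m)$. By Lemma \ref{limit}, their solutions $X^m$ decrease to a solution $X$ of \eqref{sde}. Each $X^m$ is absorbed at $1$, by uniqueness and because $b^+_m(1)=0$. If $X_t=1$, then $X^m_t=1$ for all $m$. So $X$ is absorbed at $1$ as well, and $X=\Xm$. Lemmas \ref{polynomial} and \ref{marks} give
\[
\E[X^m_t(x)^{n\wedge m}]=\E_n[x^{N^m_t}].
\]
Let $m\to\infty$. For $n=\infty$, note that $(X^m_t)^m\to\ind_{\{X_t=1\}}$ because $X^m_t\downarrow X_t$.
\end{proof}

\begin{remark}
In \cite{FZ}, Theorem \ref{dual1}, unlike Theorem \ref{main}, also allows an atom of $\mu$ at $\infty$. The proof above covers this case, with the term $\mu(\infty)(x^\infty-x)$ added to $b$. Indeed, Lemma \ref{limit} only uses that $b_m^+(X^m_s)\to b(X_s)$ boundedly. This still holds, since $b^+_m\to b$ locally uniformly on $[0,1)$ and $X_s=1$ forces $X^m_s=1$.
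\end{remark}

\subsection{Second moment duality}\label{sec:dual2}
We now stop $N$ and extend $\Xm$. This is the main theorem.

\begin{theorem}[{\cite[Theorem 3.11]{FZ}}]\label{main}
There is a Feller process $\Xr$ on $[0,1]$ which solves \eqref{sde}, hence extends the minimal process, and satisfies, for all $n\in\N$ and $t\geq0$,
\begin{equation}\label{eq:dual2}
\E[\Xr_t(x)^n]=\E_n[x^{\Nm_t}]\ \text{ for }x\in[0,1),\qquad \E[\Xr_t(1)^n]=\PP_n(\zeta>t).
\end{equation}
Furthermore,
\begin{itemize}
\item[i)] $1$ is an entrance for $\Xr$ if and only if $\infty$ is an exit for $N$;
\item[ii)] $1$ is regular for $\Xr$ if and only if $\infty$ is regular for $N$, that is, regular absorbing for $\Nm$;
\item[iii)] $1$ is an exit for $\Xr$ if and only if $\infty$ is an entrance for $N$;
\item[iv)] $1$ is natural for $\Xr$ if and only if $\infty$ is natural for $N$.
\end{itemize}
\end{theorem}

The identities \eqref{eq:dual2} determine the semigroup, so $\Xr$ has the law of the process built in \cite{FZ}.

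\begin{proof}
\textbf{Step 1: construction.} The partial sums
\begin{equation}\label{partial}
b^-_m(x):=\sum_{k<m}\mu(k)x^{k+1}-\mu(\N)x=\sum_{k<m}\mu(k)(x^{k+1}-x)-\bar\mu(m)x
\end{equation}
increase to $b$, with $|b_m^--b|\leq\bar\mu(m)$. By Lemma \ref{limit}, their solutions $X^m(x)$ increase to a solution $\Xr(x)$ of \eqref{sde}. By comparison, $\Xr(x)\leq\Xr(x')$ almost surely when $x\leq x'$.

\textbf{Step 2: duality.} The chain that Lemma \ref{polynomial} associates with $b_m^-$ is $N$ killed at its first upward jump of size at least $m$. Thus
\[
\E[X^m_t(x)^n]=\E_n[x^{N_t};E_m],\qquad E_m:=\{t<\zeta\text{ and }N_s-N_{s-}<m\text{ for all }s\leq t\}.
\]
On $\{t<\zeta\}$ there are finitely many jumps in $[0,t]$, so $E_m\uparrow\{t<\zeta\}$. Therefore
\begin{equation}\label{uniform}
\E[X^m_t(x)^n]\underset{m\to\infty}{\longrightarrow}\E_n[x^{N_t};t<\zeta]\quad\text{uniformly in }x\in[0,1].
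\end{equation}
This proves \eqref{eq:dual2}.

\textbf{Step 3: Feller property.} Set $P^m_tg(x):=\E[g(X^m_t(x))]$ and $P_tg(x):=\E[g(\Xr_t(x))]$. If $g$ is a polynomial, \eqref{uniform} shows that $P_tg$ is continuous and that $P^m_tg\to P_tg$ uniformly. By the Weierstrass theorem, both facts hold for all $g\in C([0,1])$. We may thus let $m\to\infty$ in $\E[g(X^m_{s+t})\,|\,\mathcal F_s]=P^m_tg(X^m_s)$, which shows that $\Xr$ is Markov with semigroup $(P_t)$. Its paths are right-continuous, so it is Feller.

\textbf{Step 4: boundaries.} Fix any $n\in\N$ and $x\in(0,1)$. By \eqref{eq:dual2} and right-continuity,
\[
1\text{ is absorbing for }\Xr\iff\PP_n(\zeta<\infty)=0.
\]
By \eqref{rightopen} and \eqref{hitX},
\[
\infty\text{ is absorbing for }N\iff \PP_\infty(N_t<\infty)=0\text{ for all }t\iff\PP(\tau_1(x)<\infty)=0.
\]
So each boundary is absorbing exactly when the other is inaccessible. This gives i) to iv).
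\end{proof}

The next result describes the behavior at the boundaries more finely, for all $\Lambda$ and $\mu$. A regular boundary is \emph{reflecting} if the closure of the set of times spent there is Lebesgue-null. A boundary is \emph{regular for itself} if the process started there visits it at arbitrarily small positive times, almost surely.

\begin{theorem}\label{zeroone}
Consider either $\Xr$ with the boundary $1$, or $N$ with the boundary $\infty$. Let $t>0$.
\begin{itemize}
\item[i)] If the boundary is non-absorbing, then from any initial state the process is almost surely not at the boundary at time $t$.
\item[ii)] If the boundary is accessible, then the probability of hitting it by time $t$ tends to $1$ as the initial state tends to the boundary, and the boundary is regular for itself.
\end{itemize}
In particular, entrance and exit boundaries are instantaneous, and a regular boundary is both reflecting and regular for itself.
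\end{theorem}

\begin{proof}
Let $S_j\uparrow S$ be stopping times with $\PP(S\leq s)>0$ for some $s$. Suppose that, on $\{S_j<\infty\}$, the event $\{S>S_j+t\}$ has conditional probability at least $p$ given the past at $S_j$. Then
\[
p\,\PP(S\leq s)\leq p\,\PP(S_j\leq s)\leq\PP(S_j\leq s,\ S>S_j+t)\underset{j\to\infty}{\longrightarrow}0,
\]
so $p=0$. Now \eqref{eq:dual2} and \eqref{hitX} give the decreasing limits
\[
\lim_{n\uparrow\infty}\PP_n(\zeta>t)=\PP(\Xr_t(1)=1)=:p_1,\qquad
\lim_{x\uparrow1}\PP(\tau_1(x)>t)=\PP_\infty(N_t=\infty)=:p_2.
\]
Suppose that $\infty$ is accessible, or equivalently that $1$ is non-absorbing. Taking for $S_j$ the jump times of $N$, with $S=\zeta$, the strong Markov property yields $p_1=0$. Suppose that $1$ is accessible, or equivalently that $\infty$ is non-absorbing. Taking $S_j=T_j$ and $S=\tau_1$, and using \eqref{announce}, we get $p_2=0$.

This proves the limit in ii), and i) for the process started at the boundary. The other initial states follow by monotonicity: $\Xr_t(x)\leq\Xr_t(1)$, and $\PP_n(N_t<\infty)\geq\PP_\infty(N_t<\infty)$ by letting $x\uparrow1$ in \eqref{eq:dual1}. Started at its boundary, either process tends to it as $s\downarrow0$; for $N$, use $N_s\geq\#(\Pi(s)_{|[m]})$. By the Markov property of $\Xr$ or $\Pi$ at time $s$, the probability of a visit during $[s,s+t]$ then tends to $1$. So an accessible boundary is regular for itself.

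Reflection follows from i) and Fubini's theorem. Indeed, the level set of $\Xr$ is closed, and by \eqref{rightopen} that of $N$ differs from its closure by a countable set.
\end{proof}

We also recover the long-term behavior. Set $\Phi(n):=\int_0^1((1-z)^n-1+nz)\nu(\ddr z)$. By Schweinsberg's theorem \cite{Sch}, if $\sum_{n\geq2}1/\Phi(n)<\infty$, the $\Lambda$-coalescent has finitely many blocks at all positive times.

\begin{theorem}[{\cite[Theorem 3.23]{FZ}}]\label{fixation}
If $\sum_{n\geq2}1/\Phi(n)<\infty$ and $1$ is an entrance or regular, then $\Xr(x)$ is almost surely absorbed at $0$ in finite time, for every $x\in[0,1]$.
\end{theorem}

\begin{proof}
Since $b_m^-\leq0$, the process $\Xr(x)$ lies below the solution $W(x)$ with zero drift. Applying \eqref{hitX} with $\mu=0$ to $1-W$, we get $\PP(W_1(x)=0)>0$ for $x<1$. As $\Xr_1(1)<1$ almost surely, $p:=\PP(\Xr_2(1)=0)>0$. By monotonicity in $x$ and the Markov property, $\PP(\Xr_{2j}(x)>0)\leq(1-p)^j$.
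\end{proof}

\section{Explicit classification in the regularly varying case}\label{sec:explicit}

\begin{theorem}[{\cite[Theorems 4.7 and 4.8]{FZ}}]\label{explicit}
Let $\alpha,\beta\in(0,1)$ and $\sigma,\rho>0$. Suppose that $\Lambda$ has a density $h$ near $0$, and that
\[
h(z)\underset{z\to0+}{\sim}\rho z^{-\beta},\qquad -b(x)\underset{x\to1-}{\sim}\sigma(1-x)^\alpha.
\]
Then the boundary $1$ of $\Xr$ is
\begin{itemize}
\item[i)] an entrance if $\alpha+\beta<1$;
\item[ii)] an exit if $\alpha+\beta>1$;
\item[iii)] when $\alpha+\beta=1$,
\begin{itemize}
\item an entrance if $\sigma/\rho>\frac{\pi}{(2-\alpha)\sin(\pi\alpha)}$,
\item regular, reflecting and regular for itself if $\frac1{(1-\alpha)(2-\alpha)}<\sigma/\rho<\frac{\pi}{(2-\alpha)\sin(\pi\alpha)}$,
\item an exit if $\sigma/\rho<\frac1{(1-\alpha)(2-\alpha)}$.
\end{itemize}
\end{itemize}
\end{theorem}

We work under these assumptions with $Y:=1-\Xr$. Its generator is $\A g+ug'$, where $u(y):=-b(1-y)\geq0$. With $\mathrm B$ the Beta function, set
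\[
\ell:=\lim_{y\to0+}u(y)y^{\beta-1}\in[0,\infty],\qquad c(\theta):=\frac{(1-\theta)\,\mathrm B(1-\beta,1+\beta-\theta)}{\beta(1+\beta)}\quad(\theta<1).
\]
We first compute the generator on $y^\theta$. Exponents close to $0$ then decide accessibility, and the exponent $\beta$ decides absorption.

\subsection{The generator on power functions}

\begin{lemma}\label{powers}
Let $\theta<1$ and $\varphi_\varepsilon(y):=(y+\varepsilon)^\theta$. If $\theta<0$, suppose that $\Lambda$ is carried by $(0,1/2]$. Then, for $y\in(0,1]$ and $\varepsilon\in[0,1]$,
\[
|\A\varphi_\varepsilon(y)|\leq C(y+\varepsilon)^{\theta-\beta}\quad\text{and}\quad\lim_{\varepsilon\to0}\A\varphi_\varepsilon(y)=\A\varphi_0(y).
\]
The function $G_\theta:=\A\varphi_0+u\varphi_0'$ is bounded on each $[\delta,1]$ with $\delta>0$, and
\begin{equation}\label{asymptotic}
\lim_{y\to0+}y^{\beta-\theta}G_\theta(y)=\theta\big(\ell-\rho c(\theta)\big)\qquad(\theta\neq0).
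\end{equation}
\end{lemma}

\begin{proof}
Let $R(w):=(1+w)^\theta-1-\theta w$, $I(q):=\int_0^1R(qz)\nu(\ddr z)$ and $r:=y+\varepsilon$. The linear terms cancel in $\A\varphi_\varepsilon$, so
\begin{equation}\label{split}
r^{-\theta}\A\varphi_\varepsilon(y)=y\,I\Big(\frac{1-y}r\Big)+(1-y)\int_0^1R\Big(-\frac{zy}r\Big)\nu(\ddr z).
\end{equation}
We have $|R(-zy/r)|\leq Cz^2$, using $z\leq1/2$ if $\theta<0$. The last term is therefore bounded. We also have $|R(w)|\leq C(w\wedge w^2)$ for $w\geq0$. The limit in $\varepsilon$ follows by dominated convergence.

Choose $z_0$ such that $h(z)\leq2\rho z^{-\beta}$ on $(0,z_0]$. The range $z>z_0$ contributes $O(q)$ to $I(q)$. On $(0,z_0]$, substitute $w=qz$. Dominated convergence and two integrations by parts give
\[
\lim_{q\to\infty}\frac{I(q)}{q^{1+\beta}}=\rho\int_0^\infty\frac{R(w)}{w^{2+\beta}}\,\ddr w=\frac{\rho\,\theta(\theta-1)}{\beta(1+\beta)}\int_0^\infty\frac{(1+w)^{\theta-2}}{w^\beta}\,\ddr w=-\theta\rho c(\theta).
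\]
With \eqref{split} for $\varepsilon=0$, this proves \eqref{asymptotic}. Since $I$ is locally bounded, it also gives $|I(q)|\leq C(1+q)^{1+\beta}$. The right-hand side of \eqref{split} is thus at most $Cr^{-\beta}$ in absolute value, and the stated bounds follow.
\end{proof}

\subsection{Accessibility and absorption}

\begin{lemma}\label{access}
The boundary $1$ is inaccessible if $\ell>\rho c(0)$, and accessible if $\ell<\rho c(0)$.
\end{lemma}

\begin{proof}
Let $Y_0=y\in(0,1)$, and recall that $T_j=\inf\{t:Y_t\leq1/j\}\uparrow\tau_1$. In the setting of Lemma \ref{powers}, It\^o's formula gives, for every bounded stopping time $T\leq T_j$,
\begin{equation}\label{dynkin}
\E[Y_T^\theta]=y^\theta+\E\int_0^TG_\theta(Y_s)\,\ddr s.
\end{equation}

Let $\ell>\rho c(0)$. The Poisson atoms with $z>1/2$ occur at a discrete set of times, have zero compensator in \eqref{sde}, and cannot take $\Xr$ from $[0,1)$ to $1$. Between two of them, $\Xr$ solves \eqref{sde} for the restriction of $\Lambda$ to $(0,1/2]$. We may thus suppose that $\Lambda$ is carried by $(0,1/2]$. By continuity of $c$, there is $\theta<0$ with $\ell>\rho c(\theta)$. By \eqref{asymptotic}, $G_\theta$ is negative near $0$, so $G_\theta\leq C$ on $(0,1]$. Taking $T=t\wedge T_j$ in \eqref{dynkin}, we get $j^{|\theta|}\PP(T_j\leq t)\leq y^\theta+Ct$. Hence $\PP(\tau_1\leq t)=0$.

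Let $\ell<\rho c(0)$. Choose $\theta\in(0,\beta)$ with $\ell<\rho c(\theta)$. By \eqref{asymptotic}, $G_\theta\leq-1$ on some $(0,\delta]$ with $\delta<1$. Take $y<\delta$ and $T:=1\wedge T_j\wedge\inf\{t:Y_t>\delta\}$. Then \eqref{dynkin} gives $\E[Y_T^\theta+T]\leq y^\theta$. On $\{T_j>1\}$, either $T=1$ or $Y_T\geq\delta$, so $\PP(T_j>1)\leq(y/\delta)^\theta$. Hence $\PP(\tau_1>1)\leq(y/\delta)^\theta<1$.
\end{proof}

\begin{lemma}\label{absorb}
The boundary $1$ is absorbing if $\ell<\rho c(\beta)$, and non-absorbing if $\ell>\rho c(\beta)$.
\end{lemma}

\begin{proof}
Take $\theta=\beta$. Let $\tilde Y$ be either $Y=1-\Xr(1)$ or $1-X^m(1)$, where $X^m$ has the drift \eqref{partial}. Its drift $\tilde u$ is $u$ or $-b_m^-(1-\cdot)$, so $\tilde u\geq u\geq0$. For $\varepsilon>0$,
\[
\E[(\tilde Y_t+\varepsilon)^\beta]=\varepsilon^\beta+\E\int_0^t\Big(\A\varphi_\varepsilon(\tilde Y_s)+\beta\tilde u(\tilde Y_s)(\tilde Y_s+\varepsilon)^{\beta-1}\Big)\ddr s.
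\]
Let $\varepsilon\downarrow0$. The first term of the integrand vanishes when $\tilde Y_s=0$, and converges boundedly by Lemma \ref{powers}. The second is nonnegative and increases. Therefore
\begin{equation}\label{moment}
\E[\tilde Y_t^\beta]=\E\int_0^tH(\tilde Y_s)\,\ddr s,
\end{equation}
where $H:=G_\beta+(\tilde u-u)\varphi_0'$ on $(0,1]$, while $H(0):=0$ if $\tilde u(0)=0$ and $H(0):=+\infty$ otherwise.

Let $\ell<\rho c(\beta)$, and take $\tilde Y=Y$. Then $H(0)=0$, and $H=G_\beta$ is negative on some $(0,\delta]$ by \eqref{asymptotic}. So $H(y)\leq Cy^\beta$ on $[0,1]$. By \eqref{moment} and Gronwall's lemma, $Y\equiv0$.

Let $\ell>\rho c(\beta)$. By \eqref{asymptotic}, there are $\kappa>0$ and $C$ such that $G_\beta(y)\geq\kappa-Cy^\beta$ on $(0,1]$. Take $\tilde Y=1-X^m(1)$. Then $\tilde u(0)=\bar\mu(m)>0$, because $b$ is not a polynomial. So $H(y)\geq\kappa-Cy^\beta$ on the whole of $[0,1]$. Inserting this in \eqref{moment} and letting $m\to\infty$, we obtain
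\[
\E[Y_t^\beta]\geq\kappa t-C\int_0^t\E[Y_s^\beta]\,\ddr s,
\]
which rules out $Y\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
The limit $\ell$ equals $\infty$, $\sigma$ or $0$ according as $\alpha+\beta$ is less than, equal to or greater than $1$. Moreover,
\[
c(\beta)=\frac1{\beta(1+\beta)}<\frac{\pi}{(1+\beta)\sin(\pi\beta)}=c(0),
\]
and for $\beta=1-\alpha$ these are the two constants in iii). Lemmas \ref{access} and \ref{absorb} give the type of the boundary in each case. In the regular case, it is reflecting and regular for itself by Theorem \ref{zeroone}.
\end{proof}

\end{document}
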